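\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}

\title{Non-trivial contact mapping classes\\ detected by a single torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gironella's theorem that certain deck transformations of contact manifolds $\Sone\times W$ are trivial as smooth mapping classes and non-trivial as contact ones. The proof evaluates the first Chern class on one torus in two ways. We also recover infinitely many overtwisted examples in every odd dimension at least $3$.
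\end{abstract}

\section{Introduction}

Let $(V,\xi)$ be a closed contact manifold, $\D(V,\xi)$ its group of contactomorphisms and $\D(V)$ its group of diffeomorphisms. A first measure of the difference between these groups is the kernel of the map
\[
\pi_0(\D(V,\xi))\longrightarrow\pi_0(\D(V)).
\]

For tight $3$-manifolds, non-trivial elements of this kernel appear in Ding and Geiges \cite{DG}, who build on an observation of Gompf, in Giroux and Massot \cite{GM}, and in Fern\'andez and Mu\~noz-Ech\'aniz \cite{FM}. In higher dimensions there are examples due to Massot and Niederkr\"uger \cite{MN}, Gironella \cite{GirInf}, and Allout and Sa\u{g}lam \cite{AS}.

On the overtwisted side, the $3$-sphere was treated by Chekanov and by Vogel; see \cite{Vog}. Examples in every odd dimension were then found by Gironella \cite{Gir}, as consequences of a criterion involving only the first Chern class. The purpose of this note is to give a simpler proof of that criterion.

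Throughout, $\Sone=\R/2\pi\Z$ and cohomology has integer coefficients. A class in $H^2(V)$ is \emph{atoroidal} if it pulls back to zero under every continuous map $\T^2\to V$, and \emph{toroidal} if it does not.

\begin{thm}[{Gironella \cite[Theorem 1.1]{Gir}}]\label{ThmMain}
Let $\xi$ be a co-orientable contact structure on $V=\Sone\times W$, where $W$ is closed and of dimension $2n\geq2$. Fix $k\geq 2$ and define maps $V\to V$ by
\[
\pi_k(s,p)=(ks,p),\qquad f(s,p)=\left(s+\tfrac{2\pi}{k},p\right).
\]
Assume that
\begin{equation}\tag{$\ast$}\label{Hyp}
c_1(\xi)\text{ is toroidal}\quad\text{and}\quad c_1(\pi_k^*\xi)-k\,c_1(\xi)\text{ is atoroidal.}
\end{equation}
Then the class of $f$ is trivial in $\pi_0(\D(V))$ and non-trivial in $\pi_0(\D(V,\pi_k^*\xi))$. In the latter group it has order exactly $k$.
\end{thm}

The statement in \cite{Gir} assumes \eqref{Hyp} for all $k\geq2$ and does not specify the order, so it is contained in the one above.

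The only earlier proof we know is the original one. It lifts a hypothetical contact isotopy to $\R\times W$, cuts off its Hamiltonian, integrates the new contact vector field, and reglues to get a contactomorphism between two different finite covers of $(V,\xi)$. These covers are then told apart by the divisibility of $c_1$ modulo atoroidal classes.

Our proof needs none of these steps. Since $\pi_k\circ f=\pi_k$, an isotopy from $\Id$ to $f$ becomes a \emph{loop} when composed with $\pi_k$. Under this loop a closed curve sweeps out a torus. The differential of the isotopy shows that $c_1(\xi)$ vanishes on the torus, while the K\"unneth formula shows that, for a suitable curve, it does not.

The vanishing is the contact analogue of McDuff's observation \cite{McD} that Chern classes vanish on cycles swept out by loops of symplectomorphisms; see also \cite[Remark 3.D]{LMP} and \cite[Lemma 2.1]{Ked}. Related ideas are known in contact topology. Tchernov \cite{Tch} evaluates the Euler class on tori to study Legendrian curves, swept-out tori occur in Bourgeois's work on loops of contact structures \cite{Bou}, and Allout and Sa\u{g}lam \cite{AS} detect contact mapping classes by their action on loops of frames. Our contribution is to apply the vanishing to the loop of covering maps just described.

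\medskip
For completeness we also verify \eqref{Hyp} on overtwisted examples. The explicit ones of \cite{Gir} use the Liouville pairs and the half Lutz--Mori twist of Massot, Niederkr\"uger and Wendl \cite{MNW}, which are recalled in Section \ref{SecLutz}.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{Gir}}]\label{ThmLutz}
Let $(\alpha_+,\alpha_-)$ be a Liouville pair on a closed connected manifold $M^{2n-1}$ such that $c_1(\ker\alpha_-)$ is atoroidal, for instance one of the pairs of \cite[Section 8]{MNW}. On $V=\Sone_s\times\Sone_t\times M$, let $\eta$ be the kernel of
\begin{equation}\label{EqAlpha}
\alpha=\frac{1+\cos s}{2}\,\alpha_++\frac{1-\cos s}{2}\,\alpha_-+\sin s\,dt .
\end{equation}
Then the result $\xi$ of a half Lutz--Mori twist on $\eta$ along $\{(0,0)\}\times M$ satisfies \eqref{Hyp} for every $k\geq2$.
\end{thm}

\begin{ex*}
For $n=1$ we have $V=\T^3$, and the proof of Theorem \ref{ThmMain} reads as follows. Under a contact isotopy from $\Id$ to $f$, followed by $\pi_k$, a $t$-circle sweeps out a torus whose projection to $\Sone_s\times\Sone_t$ has degree $1+km$ for some $m\in\Z$. The Euler number of $\xi$ on this torus is $\pm2(1+km)\neq0$. But the isotopy carries a non-vanishing section of $\xi$ along the circle to one along the whole torus, a contradiction.
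\end{ex*}

If explicit contact structures are not required, the h-principle gives examples at once. The following is a special case of \cite[Proposition 1.4]{Gir}.

\begin{prop}\label{PropH}
Let $n,g\geq1$ and $W=\Sigma_g\times\T^{2n-2}$, where $\Sigma_g$ is the closed oriented surface of genus $g$. Then $\Sone\times W$ carries an overtwisted contact structure $\xi$ satisfying \eqref{Hyp} for every $k\geq2$.
\end{prop}

Overtwisted discs lift to covers, so $\pi_k^*\xi$ is overtwisted too. Hence, in each dimension $2n+1\geq3$, the kernel above is non-trivial for infinitely many closed overtwisted contact manifolds. We do not revisit the other families of examples in \cite{Gir}.

\paragraph{Outline}
Section \ref{SecProof} is the complete proof of Theorem \ref{ThmMain}. The other two sections only supply examples and are independent of each other: Theorem \ref{ThmLutz} is proved in Section \ref{SecLutz} and Proposition \ref{PropH} in Section \ref{SecH}.

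\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

Fix a contact form $\alpha$ for $\xi$, so that $c_1(\xi)$ is the first Chern class of the symplectic bundle $(\xi,d\alpha)$. Write $\T^2=(\R/\Z)_\tau\times\Sone_\theta$. Here are the two evaluations of $c_1(\xi)$.

\begin{lemma}\label{LemZero}
Let $G_\tau\colon(X,\zeta)\to(V,\xi)$, $\tau\in[0,1]$, be a path of co-orientation preserving local contactomorphisms with $G_0=G_1$, and let $\gamma\colon\Sone\to X$ be a loop. Then the map $u\colon\T^2\to V$, $u(\tau,\theta)=G_\tau(\gamma(\theta))$, satisfies $u^*c_1(\xi)=0$.
\end{lemma}

\begin{lemma}\label{LemDegree}
Assume \eqref{Hyp}. There are a loop $\gamma$ in $\{0\}\times W$ and an integer $A\neq0$ such that every $u\colon\T^2\to V$ with $u(0,\cdot)=\gamma$ satisfies
\[
\langle u^*c_1(\xi),[\T^2]\rangle=A\cdot d(u),
\]
where $d(u)$ is the degree of the $\Sone$-component of the loop $u(\cdot,0)$.
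\end{lemma}

\begin{proof}[Proof (Theorem \ref{ThmMain})]
Rotating the factor $\Sone$ gives a smooth isotopy from $\Id$ to $f$, and $f^k=\Id$. Let $F_\tau$ be a contact isotopy of $(V,\pi_k^*\xi)$ from $\Id$ to a power $f^j$. We have to show that $k$ divides $j$.

The path $G_\tau=\pi_k\circ F_\tau$ begins and ends at $\pi_k$. Take $\gamma$ from Lemma \ref{LemDegree} and put $u(\tau,\theta)=G_\tau(\gamma(\theta))$, so that $u(0,\cdot)=\pi_k\circ\gamma=\gamma$. The two lemmas together give $d(u)=0$. On the other hand, the $\Sone$-component of $F_\tau(\gamma(0))$, lifted to $\R$, runs from $0$ to $2\pi(\frac jk+m)$ for some $m\in\Z$. Hence $d(u)=j+km$, and $k$ divides $j$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{LemZero})]
Let $\beta$ be a positive contact form for $\zeta$ and write $G_\tau^*\alpha=e^{h_\tau}\beta$. Then $G_\tau^*d\alpha=e^{h_\tau}d\beta$ on $\zeta$, so the maps
\[
e^{-h_\tau/2}\,dG_\tau\colon\ \zeta_{\gamma(\theta)}\longrightarrow\xi_{u(\tau,\theta)}
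\]
are symplectic isomorphisms. They agree at $\tau=0$ and $\tau=1$, because $G_0=G_1$. They therefore identify $u^*\xi$ with the pullback of $\gamma^*\zeta$ under the projection $\T^2\to\Sone_\theta$. As $H^2(\Sone)=0$, the first Chern class of $u^*\xi$ vanishes.
\end{proof}

\begin{proof}[Proof (Lemma \ref{LemDegree})]
We regard classes on $\Sone$ and on $W$ as classes on $V$ via the projections, and let $v$ be the positive generator of $H^1(\Sone)$. By the K\"unneth formula,
\[
c_1(\xi)=v\smile a+b,\qquad a\in H^1(W),\quad b\in H^2(W).
\]
Since $\pi_k^*$ multiplies $v$ by $k$ and fixes $a$ and $b$,
\begin{equation}\label{EqB}
c_1(\pi_k^*\xi)-k\,c_1(\xi)=(1-k)\,b .
\end{equation}
As $H^2(\T^2)$ has no torsion, \eqref{Hyp} shows that $b$ is atoroidal. Then $a\neq0$, because $c_1(\xi)$ is toroidal. Since $H^1(W)=\Hom(H_1(W),\Z)$, there is a loop $\gamma$ in $\{0\}\times W$ with $A:=a(\gamma)\neq0$.

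Given $u$ as in the statement, let $\delta=u(\cdot,0)$. We have $u^*b=0$, $v(\gamma)=0$ and $v(\delta)=d(u)$, so
\[
\langle u^*c_1(\xi),[\T^2]\rangle=v(\delta)\,a(\gamma)-v(\gamma)\,a(\delta)=A\cdot d(u).\qedhere
\]
\end{proof}

\begin{remark*}
(i) The class $b$ is the restriction of $c_1(\xi)$ to any slice $\{s\}\times W$. By \eqref{EqB}, condition \eqref{Hyp} does not depend on $k$: it says that \emph{$c_1(\xi)$ is toroidal and its restriction to a slice is not}.

(ii) A variant stated in \cite{Gir} assumes instead that $c_1(\xi)$ is not torsion and that $c_1(\pi_k^*\xi)=k\,c_1(\xi)$ for all $k\geq2$. This implies \eqref{Hyp}, so it is covered as well. Indeed, \eqref{EqB} with $k=2$ gives $b=0$, hence $a\neq0$, and $c_1(\xi)$ is non-zero on $\Sone\times\gamma$ whenever $a(\gamma)\neq0$.

(iii) The argument works equally well if $dF_\tau$ is replaced by any path of fibrewise conformally symplectic self-maps of the bundle $\pi_k^*\xi$ from $\Id$ to $df^j$. So $f$ has order $k$ even as a formal contact mapping class.
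\end{remark*}

\section{Examples from half Lutz--Mori twists}\label{SecLutz}

In \cite{Gir}, the effect of the twist on $c_1$ is derived from results on degeneracy loci, with the proof deferred to the author's thesis. We read it off from the rotational symmetry of the twist instead.

\subsection{Liouville pairs and the twist}\label{SubTwist}

The constructions in this subsection come from \cite{MNW}. A \emph{Liouville pair} on an oriented manifold $M$ consists of a positive contact form $\alpha_+$ and a negative contact form $\alpha_-$ such that $d(e^r\alpha_++e^{-r}\alpha_-)$ is symplectic on $\R\times M$. For such a pair, \eqref{EqAlpha} is a contact form.

The pairs of \cite[Section 8]{MNW} are induced by left-invariant forms on a Lie group, of which $M$ is a quotient by a lattice. In a left-invariant frame $\alpha_-$ and $d\alpha_-$ have constant coefficients. So $\ker\alpha_-$ is a trivial symplectic bundle, and these pairs satisfy the assumption of Theorem \ref{ThmLutz}.

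Suppose that $M\subset(V,\eta)$ has a neighbourhood $N=D^2\times M$ on which $\eta=\ker(\alpha_++r^2d\varphi)$. By the contact neighbourhood theorem, this holds for $\{(0,0)\}\times M$ in Theorem \ref{ThmLutz}. The \emph{half Lutz--Mori twist} \cite[Remark 9.6]{MNW} replaces the core of $N$ by a tube made from $([\pi,2\pi]_s\times\Sone_t\times M,\ker\alpha)$, with $\alpha$ as in \eqref{EqAlpha}. The two ends of this piece have collars on which the contact structure is
\[
\ker(\alpha_-+x\,dt)\ \text{ at }s=\pi,\qquad \ker(\alpha_++x\,dt)\ \text{ at }s=2\pi,
\]
in both cases with $x\leq0$. The end $s=2\pi$ is attached to $N\setminus M$ by setting $(x,t)=(r^2,\varphi)$. The end $s=\pi$ is collapsed to a new core by setting $(x,t)=(-r^2,\varphi)$. The resulting contact structure $\xi$ is overtwisted, by \cite[Remark 9.6]{MNW} combined with \cite{CMP,Hua}.

The collars can be taken equivariant under rotation of $t$. Indeed, write $\alpha=\lambda_s+\sin s\,dt$. For $s$ near an endpoint $s_0$, the forms $\lambda_s$ are contact on $M$. Gray's theorem gives an isotopy $\psi_s$ of $M$, generated by vector fields in $\ker\lambda_s$, with $\psi_{s_0}=\Id$ and $\psi_s^*\lambda_s=g_s\lambda_{s_0}$, where $g_s>0$. The map $(s,t,p)\mapsto(s,t,\psi_s(p))$ pulls $\alpha$ back to $g_s\lambda_{s_0}+\sin s\,dt$, and we take $x=\sin s/g_s$.

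After shrinking the enlarged tube radially back to $N$, we obtain the only properties that we use:
\begin{itemize}
\item $\xi=\eta$ outside $N$ and near $\partial N$, as co-oriented contact structures;
\item on $N$, both $\xi$ and $\eta$ are invariant under the rotations of $D^2$;
\item near the core, $\eta$ is defined by $\alpha_++r^2d\varphi$ and $\xi$ by $\alpha_--r^2d\varphi$.
\end{itemize}

\subsection{Effect on the first Chern class}

\begin{lemma}\label{LemTwist}
If $M$ is closed and connected, then $c_1(\xi)-c_1(\eta)=-2\PD[M]$.
\end{lemma}

\begin{proof}
Choose compatible complex structures on $\eta$ and $\xi$ that are rotation invariant on $N$ and agree outside its interior. Let $L_+=\det_{\mathbb C}\eta$ and $L_-=\det_{\mathbb C}\xi$. These line bundles agree outside the interior of $N$, and $H^2(N,\partial N)\cong\Z$ is generated by the Thom class. Hence $c_1(L_-)-c_1(L_+)=w\PD[M]$, where $w$ is computed on a meridian disc $D=D^2\times\{p\}$: if $\sigma_\pm$ are nowhere vanishing sections of $L_\pm|_D$, then $w$ is the winding number of $\sigma_+/\sigma_-$ along $\partial D$.

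At the centre of $D$, the fibres of $\eta$ and $\xi$ are $\ker\alpha_\pm\oplus(\R^2,\pm2r\,dr\wedge d\varphi)$. So the rotation $R_\varphi$ acts on the central fibre of $L_\pm$ as $e^{\pm i\varphi}$. Define $\sigma_\pm$ by parallel transport of a non-zero vector along the radii, using an invariant connection. Then
\[
R_\varphi\,\sigma_\pm(z)=e^{\pm i\varphi}\,\sigma_\pm(e^{i\varphi}z).
\]
Over $\partial D$ the two actions coincide. Therefore $(\sigma_+/\sigma_-)(e^{i\varphi}z)=e^{-2i\varphi}(\sigma_+/\sigma_-)(z)$ there, and $w=-2$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmLutz}}

The torus $\Sone_s\times\Sone_t\times\{p\}$ is swept out from an $s$-circle by the rotations of $t$, which preserve $\eta$. So $c_1(\eta)$ vanishes on it, by Lemma \ref{LemZero}. The torus meets $\{(0,0)\}\times M$ transversely in one point, so $c_1(\xi)$ takes the value $\pm2$ on it, by Lemma \ref{LemTwist}. Thus $c_1(\xi)$ is toroidal.

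Take $N$ small enough to miss the slice $\{s=\pi\}$. At the points of this slice we have $\xi=\eta$, $\alpha=\alpha_-$ and $d\alpha=d\alpha_--ds\wedge dt$. So along the slice, $\xi$ is the sum of the pullback of $\ker\alpha_-$ and a trivial bundle, and its first Chern class is atoroidal. Part (i) of the remark in Section \ref{SecProof} now gives \eqref{Hyp} for all $k\geq 2$. \qed

\section{Examples from the h-principle}\label{SecH}

We use the following theorem of Borman, Eliashberg and Murphy \cite{BEM}: every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure.

\begin{proof}[Proof (Proposition \ref{PropH})]
Choose $\rho\colon\Sigma_g\to\Sone$ representing a non-zero class $a\in H^1(\Sigma_g)$. Let $h\colon\Sone\times\Sigma_g\to\Stwo$ be the map $\Id\times\rho$ followed by a map $\T^2\to\Stwo$ of degree one. Like every closed oriented $3$-manifold, $\Sone\times\Sigma_g$ is parallelizable. In a parallelization, the planes orthogonal to $h$ form an oriented plane field isomorphic to $h^*T\Stwo$, whose Euler class is $2\,v\smile a$.

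The sum of this plane field and the trivial complex bundle $T\T^{2n-2}$ is an almost contact structure on $\Sone\times W$ with $c_1=2\,v\smile a$. This class vanishes on a slice and is non-zero on $\Sone\times\gamma$ whenever $a(\gamma)\neq0$. By part (i) of the remark in Section \ref{SecProof}, a homotopic overtwisted contact structure satisfies \eqref{Hyp} for all $k\geq2$.
\end{proof}

\end{document}
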